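\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname*{res}}
\title{The complete list of particle-like eigenstates\\
for Korepanov's $2+1$-dimensional model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all states of Korepanov's model on the infinite lattice in which the
number of particles stays bounded. No ansatz and no growth condition is
assumed. Besides the vacuum, the one-particle waves and the two-particle states
with trivial scattering, there is exactly one more two-particle state, given by
a residue formula, and there are exactly two more states for each $n\ge3$. It
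follows that the joint spectrum of these states is a single rational curve, and
that a state without particle production contains at most two particles.
\end{abstract}

\section*{Introduction}

In $1+1$ dimensions the Bethe ansatz combines any number of one-particle waves.
For the $2+1$-dimensional model built from his solution~\cite{k93} of the
tetrahedron equation, Korepanov~\cite{k97} found a one-parameter family of
one-particle eigenstates and a one-parameter family of two-particle ones. How
far this construction can go was left open. Here we determine all states with a
bounded number of particles. Sections~\ref{s1}--\ref{s3} construct them.
Section~\ref{s4} states that the list is complete, and
Sections~\ref{s5}--\ref{s7} prove it.

The vertices are the points $x\in\Z^3$, ordered coordinatewise. We write
$t(x)=x_1+x_2+x_3$ and denote the unit vectors by $\hat1,\hat2,\hat3$. An edge
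$e$ of direction $k=k(e)$ goes from its tail $e^-$ to its head
$e^+=e^-+\hat k$. It is either empty or carries a particle. At each vertex an
operator $S$ maps the three incoming edges $\inn_k(x)$ to the three outgoing
edges $\out_k(x)$.

The matrix $S$ is written out in \cite[(0.3)--(0.6)]{k00}. We need the
following of its properties, which also hold for the transposed matrix used
in~\cite{k97}. It preserves the parity of the particle number and is the
identity on the even sector. On the odd sector it has zero diagonal and square
one. It has one-particle eigenvectors $(\sin\lambda_\pm,1,\cos\lambda_\pm)$
with eigenvalues $\pm1$. We assume that $\sin2\lambda_\pm\ne0$ and
$\sin(\lambda_+\pm\lambda_-)\ne0$.

Rescale the one-particle basis vectors so that these eigenvectors become
$(1,1,1)$ and $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Our assumption says that
\emph{the six numbers $\pm\alpha_k$ are distinct}. Since the diagonal is zero,
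the eigenvectors determine the one-particle block of $S$:
\[
u_k\mapsto
\frac{(\alpha_k+\alpha_j)u_i-(\alpha_k+\alpha_i)u_j}{\alpha_j-\alpha_i},
\qquad \{i,j,k\}=\{1,2,3\}.
\]
Its kernel is spanned by the vector $c$ with $c_k=1/(\alpha_i+\alpha_j)$. As
$S^2=1$, the three-particle vector goes to a multiple of $c$, and a common
rescaling makes this multiple $1$. So, writing the three-particle amplitude
last, $S$ acts on the odd sector by
\begin{equation}\label{S}
(1,1,1;0)\mapsto(1,1,1;0),\qquad
(\alpha;0)\mapsto-(\alpha;0),\qquad
(c;0)\leftrightarrow(0,0,0;1).
\end{equation}

Let $P$ be a set of vertices that is closed downwards and satisfies
$\{t<t_1\}\subset P\subset\{t<t_2\}$ for some $t_1,t_2$. The edges leaving $P$
form a \emph{cut}. For $P=\{t<m\}$ the cut is a kagome lattice, which we call a
\emph{slice}. A vector on a cut assigns an arbitrary complex amplitude to each
finite set of its edges. Adding one vertex to $P$ applies $S$, and the diagonal
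transfer matrix $T$ of~\cite{k97} adds a whole level $t=m$. All sums are finite,
because $S$ mixes the empty triple with nothing else.

A vector on one slice thus determines a vector on every cut. We call this family
a \emph{state}. A finite set $C$ of edges lies on some cut if and only if it is
\emph{spacelike}, that is, $e^+\not\le e'^-$ for all $e,e'\in C$. Its amplitude
$\Psi(C)$ is the same on all such cuts. Indeed, two of them can be compared
through the intersection of their sets $P$, and the operators applied on the way
meet only empty edges. Put
\[
H_n=\{\Psi:\ \Psi(C)=0\text{ for every spacelike }C\text{ with }|C|>n\}.
\]
So particles are also counted at the intermediate stages, when the vertices are
processed one at a time. The elements of $\bigcup_nH_n$ are the particle-like
states. An \emph{eigenstate} is a state with
\[
\Psi(C+\hat k)=\Lambda_k\Psi(C),\qquad k=1,2,3.
\]
This is a common eigenvector of the shifts of the kagome lattice and of $T$
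composed with a shift, as are the particle-like states of~\cite{k97}.

\section{One-particle states}\label{s1}

To each vertex and each edge we attach rational functions of a variable $z$:
\[
\theta_x=\prod_{k}\Bigl(\frac{z-\alpha_k}{z+\alpha_k}\Bigr)^{x_k},\qquad
p_x=z\theta_x,\qquad q_x=\theta_x,
\]
\[
u_e=(z-\alpha_k)\theta_{e^-}=(z+\alpha_k)\theta_{e^+},\qquad k=k(e).
\]
At a vertex $x$, the edges $\inn_k(x)$ and $\out_k(x)$ carry $p_x+\alpha_kq_x$
and $p_x-\alpha_kq_x$. Let $A_x$ be the span of $p_x$ and $q_x$. For a set $B$
of vertices let $A_B=\sum_{x\in B}A_x$, and put $A=A_{\Z^3}$. A \emph{wave} on
$B$ is a family of linear forms on the spaces $A_x$, $x\in B$, that agree on
$u_e$ whenever both ends of $e$ lie in $B$. A \emph{box} is a product of three
intervals of $\Z$, possibly infinite.

\begin{lemma}\label{waves}
\textup{(a)} Two edges at $x$ of different directions give a basis of $A_x$. So
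a wave that vanishes at two neighbours of $x$ in different directions vanishes
at $x$.

\textup{(b)} For a box $B=\prod[a_k,b_k]$, the space $A_B$ consists of the
rational functions of order $\ge a_k$ at $\alpha_k$ and $\ge-b_k$ at
$-\alpha_k$, with at most a simple pole at $\infty$ and no other poles. The
waves on $B$ are the linear forms on $A_B$.

\textup{(c)} If two boxes meet, then waves on them that agree on the
intersection extend uniquely to the smallest box containing both.
\end{lemma}

\begin{proof}
Part (a) holds because $\alpha_i\ne\pm\alpha_j$. For (b) and (c) it suffices to
treat finite boxes. The space described in (b) contains $A_B$ and has dimension
$d=2+\sum(b_k-a_k)$. Along an increasing lattice path from the lowest corner to
the highest, each step lowers the least order reached at some $-\alpha_k$. Hence
$\dim A_B=d$.

Any two such paths are related by flips across unit squares, and by (a) three
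corners of a square determine a wave at the fourth. So a wave is determined by
its restriction to one path, which has $d$ parameters. The forms on $A_B$
therefore give all waves.

For (c), part (b) gives $A_B\cap A_{B'}=A_{B\cap B'}$. A dimension count then
shows that $A_B+A_{B'}$ is the space of the smallest box containing both.
\end{proof}

Call a vertex $x$ \emph{free} from a set $C$ if $x\not\le e^-$ and
$e^+\not\le x$ for all $e\in C$. If $C$ is spacelike, $S$ can then be applied at
$x$ without touching $C$. Let $\cS_n$ be the space of functions $\Phi$ on
spacelike sets of $n$ edges that obey two rules.
\begin{itemize}
\item[(R1)] For spacelike $C$ with $|C|=n-1$, the numbers $\Phi(C\cup\{e\})$ are
the values at $u_e$ of a wave $\Phi(\,\cdot\,,C)$ on the vertices free from $C$.
\item[(R2)] For spacelike $C$ with $|C|=n-2$, $x$ free from $C$, and $i\ne j$,
\[
\Phi(C\cup\{\inn_i(x),\inn_j(x)\})=\Phi(C\cup\{\out_i(x),\out_j(x)\}).
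\]
\end{itemize}

The $n$-particle amplitudes of any $\Psi\in H_n$ obey these rules. Rule (R2) is
the action of $S$ on the even sector. In (R1), the amplitude of $C$ together
with a full triple at $x$ vanishes, since this set has $n+2$ particles.
By~(\ref{S}) the incoming amplitudes are then $P+\alpha_kQ$ and the outgoing
ones are $P-\alpha_kQ$, for some numbers $P,Q$. Hence
\begin{equation}\label{embed}
H_n/H_{n-1}\hookrightarrow\cS_n .
\end{equation}
For $n\le2$ the rules express the whole action of $S$. So every element of
$\cS_n$, extended by zero, is a state, and $H_2=\C\oplus\cS_1\oplus\cS_2$.

By Lemma~\ref{waves}, $\cS_1=A^*$. For an eigenstate in $\cS_1$ we have
$P-\alpha_kQ=\Lambda_k(P+\alpha_kQ)$. With $z=P/Q$ this gives
\begin{equation}\label{curve}
\Lambda_k=\frac{z-\alpha_k}{z+\alpha_k},\qquad
z\in\mathbb P^1\setminus\{\pm\alpha_1,\pm\alpha_2,\pm\alpha_3\}.
\end{equation}
The eigenstate is a multiple of the plane wave $e\mapsto u_e(z)$; for
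$z=\infty$ we take the leading coefficient. These are the one-particle states
of~\cite{k97}.

\section{Two-particle states}\label{s2}

A symmetric bilinear form $F$ on $A$ gives amplitudes
$\Phi(e,e')=F(u_e,u_{e'})$, which obey (R1). They obey (R2) if and only if
\begin{equation}\label{reg}
F(p_x,q_x)=0\quad\text{for all }x.
\end{equation}
We call such states \emph{regular}. They are the states with trivial scattering,
since $F$ describes two independent waves.

\begin{lemma}\label{regeig}
If a nonzero symmetric form satisfies \textup{(\ref{reg})} and is an eigenvector
of the shifts, then $\Lambda=(1,1,1)$. The invariant forms of this kind are
\begin{equation}\label{mu}
F(f,g)=\mu\bigl(f(z)g(-z)+f(-z)g(z)\bigr),
\end{equation}
where $\mu$ is an arbitrary linear functional.
\end{lemma}

\begin{proof}
View $\Sym^2A$ as a space of symmetric functions of $z$ and $w$. Let
$Q(s)=\sigma_0s^2-\sigma_1s+\sigma_2$ be the quadratic with roots $z,w$. Then
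$\Sym^2A$ is the degree one part of the ring $\C[\sigma_0,\sigma_1,\sigma_2]$
with the six forms $Q(\pm\alpha_k)$ inverted. The product $p_0q_0$ is a multiple
of $\sigma_1$, and the shift by $\hat k$ multiplies by
$Q(\alpha_k)/Q(-\alpha_k)$. So $F$ vanishes on the degree one part of the ideal
generated by
\[
L_k=Q(\alpha_k)-\Lambda_kQ(-\alpha_k)
=(1-\Lambda_k)(\sigma_0\alpha_k^2+\sigma_2)-(1+\Lambda_k)\alpha_k\sigma_1 .
\]
Suppose that $\Lambda\ne(1,1,1)$. Since the $\alpha_k^2$ are distinct, the $L_k$
are not all proportional. Hence $F$ is a multiple of the evaluation at their
single common zero in $\mathbb P^2$, and all $Q(\pm\alpha_k)$ are nonzero there.
By~(\ref{reg}), $\sigma_1=0$ at this point. Then
$0=L_k=(1-\Lambda_k)Q(\alpha_k)$ for each $k$, a contradiction.

For $\Lambda=(1,1,1)$ the ideal is generated by $\sigma_1$. So $F$ factors
through the restriction to $w=-z$, which is~(\ref{mu}). The converse is
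immediate.
\end{proof}

When $\mu$ is the evaluation at a point, (\ref{mu}) is the two-particle family
of~\cite{k97}. We now construct a state that is not regular. Put
\[
(\beta_1,\beta_2,\beta_3)=(\alpha_1,-\alpha_2,\alpha_3),\qquad
\Delta(z)=\prod_k(z^2-\alpha_k^2),
\]
\begin{equation}\label{omega}
\omega(f,g)=-2\prod_{i<j}(\beta_i+\beta_j)\;
\sum_{k=1}^3\res_{z=\beta_k}\frac{f(z)g(-z)\,z\,dz}{\Delta(z)},
\qquad f,g\in A.
\end{equation}
The differential has poles only at the points $\pm\beta_k$. Hence
$\omega(f,g)=0$ if it is regular at all three $\beta_k$, or at all three
$-\beta_k$. The substitution $z\to-z$ shows that $\omega$ is antisymmetric. It
is invariant under shifts, because $\theta_x(z)\theta_x(-z)=1$. Finally
$\omega(p_x,q_x)=1$, by the identity
\[
\sum_k\frac{\beta_k}{\prod_{j\ne k}(\beta_k^2-\beta_j^2)}
=-\frac1{\prod_{i<j}(\beta_i+\beta_j)} .
\]

For a spacelike pair of distinct edges $e,e'$ let
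\[
I=\{i:\ e^-_i<e'^+_i\},\qquad J=\{j:\ e^+_j>e'^-_j\}.
\]
Both sets are nonempty. An index lies in both only if it is the direction of
both edges. So $|I\cap J|\le1$, and $I=J=\{k\}$ would force $e=e'$. We can
therefore choose $i\in I$ and $j\in J$ with $i\ne j$, and set
\begin{equation}\label{G}
G(e,e')=\operatorname{sgn}(j-i)\;\omega(u_e,u_{e'}).
\end{equation}

For a finite set $C$ of edges and $i\ne j$, define the \emph{wedge}
\[
W_{ij}(C)=\{x:\ x_i<e^+_i\text{ and }x_j>e^-_j\text{ for all }e\in C\}.
\]
It is a box, and its vertices are free from $C$. For a single edge, the six
wedges contain all free vertices.

\begin{lemma}\label{Glem}
$G$ is well defined and belongs to $\cS_2$. It is an eigenstate with
$\Lambda=(1,1,1)$, and it is not regular.
\end{lemma}

\begin{proof}
For $f=u_e$ and $g=u_{e'}$, the differential in~(\ref{omega}) has order
$e^+_k-e'^-_k-1$ at $\alpha_k$ and order $e'^+_k-e^-_k-1$ at $-\alpha_k$. So it
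is regular at $\alpha_j$ for $j\in J$ and at $-\alpha_i$ for $i\in I$.

Suppose that both signs can be chosen in~(\ref{G}). The two choices cannot be
$(i,j)$ and $(j,i)$, since $|I\cap J|\le1$. In each of the six remaining cases,
one of $I,J$ contains $1$ and $3$ and the other contains $2$. The differential
is then regular at all $\beta_k$ or at all $-\beta_k$, so
$\omega(u_e,u_{e'})=0$. Thus $G$ is well defined. It is symmetric, because
exchanging the edges exchanges $I$ with $J$ and changes the sign of $\omega$.

If $x\in W_{ij}(e')$, the same pair $(i,j)$ serves for all six edges at $x$.
This gives (R1). For $i<j$,
\begin{align*}
G(\inn_i(x),\inn_j(x))&=\omega(p_x+\alpha_iq_x,\,p_x+\alpha_jq_x)=\alpha_j-\alpha_i,\\
G(\out_j(x),\out_i(x))&=\omega(p_x-\alpha_jq_x,\,p_x-\alpha_iq_x)=\alpha_j-\alpha_i,
\end{align*}
which is (R2). Invariance under shifts is clear. In a regular state these
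amplitudes equal $F(p_x,p_x)+\alpha_i\alpha_jF(q_x,q_x)$. Taking differences, we
would get $F(q_x,q_x)=1/\alpha_1=-1/\alpha_3$, which is impossible.
\end{proof}

So the scattering of two particles need not be trivial in this model.

\section{States with any number of particles}\label{s3}

Define formal power series $y_k^\pm$ in $\varepsilon$, without constant term, by
\[
y_k^+=\varepsilon+c_k\,y_1^+y_2^+y_3^+,\qquad
y_k^-=\varepsilon\alpha_k-c_k\,y_1^-y_2^-y_3^- .
\]
Iteration gives a unique solution, which is odd in $\varepsilon$. By~(\ref{S}),
the vector $(y_1^\pm,y_2^\pm,y_3^\pm;\,y_1^\pm y_2^\pm y_3^\pm)$ has eigenvalue
$\pm1$. Hence $S$ maps $\bigotimes_k(1,y_k^\pm)$ to
$\bigotimes_k(1,\pm y_k^\pm)$, and the generating series
\begin{equation}\label{Omega}
\sum_{n\ge0}\varepsilon^n\,\Omega_n^\pm(C)
=\prod_{e\in C}(\pm1)^{t(e^+)}\,y^\pm_{k(e)}
\end{equation}
defines states $\Omega_n^\pm\in H_n$. They are eigenstates with
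$\Lambda_k=(\pm1)^n$. Their $n$-particle amplitudes are
\begin{equation}\label{top}
\Omega_n^+(C)=1,\qquad
\Omega_n^-(C)=\prod_{e\in C}(-1)^{t(e^+)}\alpha_{k(e)},\qquad |C|=n.
\end{equation}
For $n\ge1$ these two functions are linearly independent. As an example,
$\Omega_3^+$ has amplitude $1$ on every spacelike triple and amplitude $c_k$ on
every single edge of direction $k$.

\section{Completeness of the list}\label{s4}

\begin{theorem}
The space $H_2$ is the direct sum of the vacuum line, the one-particle waves,
the regular two-particle states, and the line $\C G$. For every $n\ge3$,
\[
H_n=H_{n-1}\oplus\C\,\Omega_n^+\oplus\C\,\Omega_n^- .
\]
\end{theorem}

Every summand is invariant under shifts, and a regular state determines its form
$F$ (see Section~\ref{s6}). So (\ref{curve}) and Lemma~\ref{regeig} give all the
eigenstates.

\begin{corollary}
The eigenvalues $\Lambda$ of particle-like eigenstates form exactly the
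curve~\textup{(\ref{curve})}. The eigenspace at the point $z$ is spanned by
\begin{itemize}
\item the plane wave alone, if $z\ne0,\infty$;
\item the plane wave and the $\Omega_n^-$ with odd $n\ge3$, if $z=0$;
\item the vacuum, the plane wave, the states \textup{(\ref{mu})}, $G$, the
$\Omega_n^+$ with $n\ge3$, and the $\Omega_n^-$ with even $n\ge4$, if
$z=\infty$.
\end{itemize}
\end{corollary}

The particle-like states of~\cite{k97} have no production: no operator $S$ ever
changes their particle number. The next statement describes all states with this
property. It involves only slices and assumes no bound on the particle number.

\begin{corollary}\label{noprod}
Suppose that $\Psi(C)=0$ whenever a subset $C$ of a slice contains all three
incoming, or all three outgoing, edges of a vertex. Then $\Psi\in H_2$.
\end{corollary}

\begin{proof}
From a cut containing such a triple we can pass to the slice containing it
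without touching the triple. So the hypothesis holds on all cuts. Hence the
$n$-particle component of $\Psi$ is itself a state in $H_n$. For $n\ge3$ it is,
by the Theorem, a combination of the two functions~(\ref{top}). Take the
incoming triple of a vertex together with $n-3$ distant edges, and then replace
it by the outgoing triple. The first function in~(\ref{top}) is unchanged and
the second changes sign. Both amplitudes vanish, so both coefficients are zero.
\end{proof}

For $n\le3$ it is enough to check membership in $H_n$ on slices. Indeed, let
$|C|>n$ and carry $C$ to a slice one vertex at a time. The particle number can
drop only at a full triple. When one is met, pass instead to the slice
containing that triple. The other particles, if there are any, cannot all
disappear, so more than $n$ particles remain.

To prove the Theorem we find $\cS_2$ and show that $\dim\cS_n\le2$ for $n\ge3$.
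In view of (\ref{embed}) and (\ref{top}), this suffices.

\section{Sending a particle to infinity}\label{s5}

Let $\Phi\in\cS_n$ and let $C$ be spacelike with $|C|=n-1$. The smallest box
containing $W_{12}(C)$ and $W_{13}(C)$ is a half-space, which meets $W_{23}(C)$
in $W_{13}(C)\cap W_{23}(C)$. We may therefore apply Lemma~\ref{waves}(c) twice.
It shows that a unique linear form on $A$ agrees with $\Phi(\,\cdot\,,C)$ on
these three wedges. Denote its value at $f\in A$ by $(\iota_f\Phi)(C)$. Define
$\iota'_f$ in the same way from the opposite wedges $W_{21},W_{31},W_{32}$. On
$\cS_1=A^*$, both operators are the evaluation at $f$.

\begin{lemma}\label{iota}
\textup{(a)} The operators $\iota_f$ and $\iota'_f$ map $\cS_n$ to $\cS_{n-1}$.

\textup{(b)} $\iota_f\iota'_g=\iota'_g\iota_f$.

\textup{(c)} If $\iota_f\Phi=0$ for all $f\in A$, then $\Phi=0$.
\end{lemma}

\begin{proof}
(a) An instance of (R1) or (R2) involves a set $C$ and the six edges at a vertex
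$x$. Take the three wedges of all these edges together. They still span $A$, so
$f$ is a finite combination of functions $u_e$ with $e$ adjacent to these
wedges. The vertex $x$ is free from each such $e$. The rule for $\iota_f\Phi$
therefore follows from the rule for $\Phi$. The same holds for $\iota'_f$.

(b) Put $\ell(x)=x_3-x_1$. Say that $x$ is to the right of $C$ if
$\ell(x-y)>|t(x-y)|$ for every end $y$ of an edge of $C$. Such a vertex is free
from $C$. The property is preserved by the steps $-\hat1$ and $\hat3$, and by
the three steps
\[
v=\hat2-\hat1,\quad\hat3-\hat1,\quad\hat3-\hat2 .
\]
By Lemma~\ref{waves}(a), a wave that vanishes at the three vertices $x+v$
vanishes at $x-\hat1$ and $x+\hat3$, and hence at $x$. Repeating these steps, we
reach vertices with the same $t$ and arbitrarily large $\ell$. Such vertices lie
in $W_{12}(C)\cup W_{13}(C)\cup W_{23}(C)$.

We use this in two ways. Applied to the difference between $\Phi(\,\cdot\,,C)$
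and its extension, it shows that $(\iota_{u_e}\Phi)(C)=\Phi(C\cup\{e\})$ when
$e$ has an end to the right of $C$. Applied to waves on $\Z^3$, it shows that
each $f\in A$ can be written as a finite sum $\sum a_eu_e$, with $t$ bounded on
the edges $e$ and $\ell$ as large as we wish.

The mirror statements hold for $\iota'$. Write $g=\sum b_{e'}u_{e'}$ with the
edges $e'$ far to the left. Then both sides of (b), applied to $\Phi$ and
evaluated at $C$, equal $\sum a_eb_{e'}\Phi(C\cup\{e,e'\})$.

(c) By hypothesis, $\Phi(\,\cdot\,,C')$ vanishes on the three wedges of every
$C'$. We claim that it also vanishes at a vertex $x$ free from $C'$ in each of
two cases:
\[
\text{(i) } x_3>e^-_3\text{ for all }e\in C';\qquad
\text{(ii) } x_1<e^+_1\text{ for all }e\in C'.
\]
In case (i) the vertices $x-r\hat1-s\hat2$ with $r,s\ge0$ are all free, and they
lie in $W_{13}\cup W_{23}$ when $r+s$ is large. Lemma~\ref{waves}(a) and
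descending induction on $r+s$ give the claim. In case (ii) use the vertices
$x+r\hat2+s\hat3$ and the wedges $W_{12},W_{13}$.

Now let $C$ be spacelike with $|C|=n$, and let $m$ be the largest third
coordinate of a tail in $C$. Suppose first that $C$ has edges of direction $3$
with tail at height $m$. Among them choose $e$ whose head $x$ is minimal. No
other head in $C$ is $\le x$. Indeed, a head at height $m+1$ is excluded by
minimality, and a lower one would be $\le e^-$. So $x$ is free from
$C\setminus\{e\}$, and (i) gives $\Phi(C)=0$.

Otherwise let $x$ be the greatest tail in the lexicographic order of
$(x_3,x_2,x_1)$. It is free from the edges of $C$ that do not start at $x$. If
two edges start at $x$, replace them by $\inn_1(x),\inn_2(x)$ using (R2). If
only one does, use (R1) to express it through $\inn_1(x)$ and $\out_3(x)$. The
term with $\out_3(x)$ vanishes by the previous paragraph.

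In both cases $\Phi(C)$ is a multiple of $\Phi(C_1)$, where $C_1$ contains
$\inn_1(x)$ and its greatest tail is $x-\hat1$. Repeat this step. The particle
moves along $-\hat1$, while the heads of the other edges keep their first
coordinates. Eventually (ii) applies, and $\Phi(C)=0$.
\end{proof}

By Lemma~\ref{iota}(c), an element $\Phi\in\cS_n$ is determined by the
multilinear form
\[
F_\Phi(f_1,\dots,f_n)=\iota_{f_n}\cdots\iota_{f_1}\Phi .
\]
The last operator can be replaced by $\iota'_{f_n}$ and then moved next to
$\Phi$ by Lemma~\ref{iota}(b). Repeating this, we get
\begin{equation}\label{adj}
F_\Phi(f_1,\dots,f_n)=F_{\Phi'}(f_j,f_{j+1}),\qquad
\Phi'=\iota_{f_{j-1}}\cdots\iota_{f_1}\,
\iota'_{f_{j+2}}\cdots\iota'_{f_n}\Phi\in\cS_2 .
\end{equation}
So every identity valid for two particles holds in any two adjacent arguments
of $F_\Phi$.

\section{Exchanging two particles}\label{s6}

\begin{lemma}\label{comm}
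Let $\Phi\in\cS_2$ and $F=F_\Phi$. There is a number $K$ such that
\[
F(f,g)-F(g,f)=K\omega(f,g),\qquad F(p_x,q_x)+F(q_x,p_x)=0
\]
for all $f,g\in A$ and all vertices $x$.
\end{lemma}

\begin{proof}
By construction, $F(u_e,u_{e'})=\Phi(e,e')$ if an end of $e$ lies in
$W_{ij}(e')$ with $i<j$. For $i<j$ this applies to the pairs
$(\inn_i(x),\inn_j(x))$ and $(\out_j(x),\out_i(x))$. So (R2) reads
\[
F(p_x+\alpha_iq_x,\,p_x+\alpha_jq_x)=F(p_x-\alpha_jq_x,\,p_x-\alpha_iq_x).
\]
Since $\alpha_i+\alpha_j\ne0$, this is the second identity.

Put $D(f,g)=F(f,g)-F(g,f)$ and $X=\{x:\ x_1\ge1,\ x_2\le-1,\ x_3\ge1\}$. If
$x-y\in X$, then $x$ lies in $W_{23}$ of every edge at $y$, and $y$ lies in
$W_{12}$ of every edge at $x$. Hence
\begin{equation}\label{loc}
D(A_x,A_y)=0\qquad\text{for }x-y\in X\cup(-X).
\end{equation}

For a rational function $h$ put
\[
\langle f,h\rangle=\sum_k\res_{z=\beta_k}\frac{f(z)h(z)\,dz}{\Delta(z)} .
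\]
The form $\langle\,\cdot\,,h\rangle$ on $A$ determines $h$, since $f$ can have
any polar part at $\beta_1$. Functions in $A_{\pm X}$ vanish at the three points
$\pm\beta_k$. So $\langle\,\cdot\,,h\rangle$ annihilates $A_X+A_{-X}$ when $h$
is a polynomial of degree at most $3$.

These are all the forms that annihilate $A_X+A_{-X}$. Indeed, the box
$[-N,N]^3$ gives a space of dimension $6N+2$. Its parts in $X$ and $-X$ give
subspaces of dimension $3N-1$ each, with zero intersection. So the codimension
is $4$.

By~(\ref{loc}), for $g\in A_y$ we therefore have
$D(\,\cdot\,,g)=\langle\,\cdot\,,h_g\rangle$, where $\theta_yh_g$ is a
polynomial of degree at most $3$. Let $P$ and $Q$ be these polynomials for
$g=p_y$ and $g=q_y$. For $a=\pm\alpha_k$, the function $p_y+aq_y$ also lies in
$A_{y\mp\hat k}$. Hence $P+aQ$ equals $(z-a)/(z+a)$ times a polynomial, and so
$P(a)+aQ(a)=0$.

The polynomial $P+zQ$ thus has six roots and degree at most $4$, so it is zero.
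It follows that $\deg Q\le2$ and $h_g=g(-z)Q(z)$ for all $g\in A_y$.
Neighbouring vertices share a nonzero $g$, so $Q$ does not depend on $y$, and
\[
D(f,g)=\sum_k\res_{z=\beta_k}\frac{f(z)g(-z)Q(z)\,dz}{\Delta(z)} .
\]
By the residue theorem and the substitution $z\to-z$, exchanging $f$ and $g$
replaces $Q(z)$ by $Q(-z)$. As $D$ is antisymmetric, $Q$ is odd. So $Q$ is a
multiple of $z$, and $D$ is a multiple of $\omega$.
\end{proof}

For a regular state, $F_\Phi$ is the form that defines it. By~(\ref{G}),
$F_G=\omega$. For any $\Phi\in\cS_2$, the form of $\Phi-\frac K2G$ is therefore
symmetric and satisfies~(\ref{reg}). Since the form determines the state,
$\Phi-\frac K2G$ is regular. This proves the first part of the Theorem.

For general $n$, let $\mathcal A$ be the quotient of the tensor algebra of $A$
by the relations
\[
fg-gf=\omega(f,g)\,\kappa,\qquad p_xq_x+q_xp_x=0,
\qquad\text{where }\kappa=p_0q_0-q_0p_0 .
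\]
By (\ref{adj}) and Lemma~\ref{comm}, $F_\Phi$ is a linear form on the degree $n$
part of $\mathcal A$.

We have $\kappa=p_xq_x-q_xp_x$ for every $x$. Given $f\in A$, take
$x=(N,-N,N)$ with $N$ large. Then $\omega(f,A_x)=0$, so $f$ commutes with
$\kappa$. Thus $\kappa$ is central. Taking the commutators of $p_x$ and of $q_x$
with $p_xq_x+q_xp_x=0$ now gives $2\kappa p_x=0$ and $2\kappa q_x=0$. Hence
$\kappa A=0$. In degrees $n\ge3$, the algebra $\mathcal A$ therefore coincides
with the commutative algebra
\[
R=\Sym A\,\big/\,(p_xq_x:\ x\in\Z^3),
\]
and $\dim\cS_n\le\dim R_n$.

\section{Three and more particles}\label{s7}

In this section, products of elements of $A$ are taken in $\Sym A$ or in $R$.
They are not products of functions. The following lemma completes the proof of
the Theorem.

\begin{lemma}
For $n\ge3$, the space $R_n$ is spanned by $p_0^n$ and $q_0^n$.
\end{lemma}

\begin{proof}
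It suffices to treat $n=3$. Indeed, since $p_0q_0=0$, that case gives
$p_0^3A\subset p_0R_3=\C p_0^4$ and $q_0^3A\subset\C q_0^4$, and induction does
the rest.

\medskip\noindent\emph{Step 1: reduction to a single edge.}
Let $B$ be a finite box with side lengths $d_1,d_2,d_3$, and suppose that
$1\le d_1\le d_2+d_3$. Shift it so that $0\le x_1\le d_1$. Let $B^+$ and $B^-$
be obtained by deleting the faces $x_1=d_1$ and $x_1=0$, respectively. We claim
that, modulo the relations of $R$,
\begin{equation}\label{slab}
\Sym^3A_B\subset\Sym^3A_{B^+}+\Sym^3A_{B^-}.
\end{equation}

The subspaces $A_{B^\pm}$ are the kernels of two independent linear forms
$\partial_\pm$ on $A_B$. Here $\partial_+$ is the coefficient of
$(z+\alpha_1)^{-d_1}$ and $\partial_-$ is the value at $\alpha_1$. Extend them
to derivations of $\Sym A_B$. The right side of~(\ref{slab}) is the kernel of
$\partial_+\partial_-:\Sym^3A_B\to A_B$. So it is enough to show that
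$\partial_+\partial_-$ maps the relations onto $A_B$.

Choose $f\in A_B$ with $\partial_-f=1$. For $x$ on the face $x_1=d_1$, put
$u=p_x-\alpha_1q_x$ and $u'=p_x+\alpha_1q_x$. Then $u^2-u'^2$ is a multiple of
$p_xq_x$. Also $\partial_+u\ne0$ and
$\partial_-u=\partial_+u'=\partial_-u'=0$. Therefore
\[
\partial_+\partial_-\bigl(f\,(u^2-u'^2)\bigr)=2(\partial_+u)\,u .
\]
After removing a common factor, $A_B$ is the space of polynomials of degree at
most $d_1+d_2+d_3+1$. The elements $u$ along an increasing path across the face
are $d_2+d_3+1$ independent multiples of $(z-\alpha_1)^{d_1+1}$. They therefore
span all such multiples.

The opposite face gives all multiples of $(z+\alpha_1)^{d_1+1}$ in the same way.
These two subspaces span $A_B$, because $d_1+d_2+d_3+1\ge2d_1+1$. This
proves~(\ref{slab}), and the same holds in the other two directions.

Every cubic monomial lies in $\Sym^3A_B$ for some cube $B$. For $d\ge2$ we can
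use~(\ref{slab}) to reduce the side lengths as follows:
\[
(d,d,d)\to(d-1,d,d)\to(d-1,d-1,d)\to(d-1,d-1,d-1).
\]
We finish with $(1,1,1)\to(0,1,1)\to(0,0,1)$. So $R_3$ is spanned by the
monomials that belong to boxes consisting of two adjacent vertices.

\medskip\noindent\emph{Step 2: a single edge.}
Shift one of the two vertices to the origin and write $p=p_0$, $q=q_0$. For
$a=\pm\alpha_k$ let $s_a\in A$ be the function $2z/(z+a)$. At the neighbour
$x=\pm\hat k$ we have
\[
p_x=p-as_a,\qquad q_x=s_a-q .
\]
Let $b$ correspond in the same way to a neighbour in another direction, so that
$b\ne\pm a$. At the fourth corner $y$ of the resulting square,
\[
p_y=p-\frac{a+b}{a-b}(as_a-bs_b),\qquad q_y=q+\frac{a+b}{a-b}(s_a-s_b).
\]
Using $pq=0$, the relations at the corners of the square become
\begin{align}
ps_a&=as_a(s_a-q),\label{r1}\\
(a+b)^2s_as_b&=2ab(s_a^2+s_b^2)+2(a-b)\,q\,(as_a-bs_b).\label{r2}
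\end{align}

Put $X_a=q^2s_a$ and $Y_a=s_a^3-X_a$, and also $U=qs_as_b$ and $V=ps_as_b$.
Multiplying (\ref{r1}) by $q$, $s_a$ and $s_b$ gives
\[
qs_a^2=X_a,\qquad ps_a^2=aY_a,\qquad s_a^2s_b=U+V/a ,
\]
and likewise with $a$ and $b$ exchanged. Multiplying (\ref{r2}) by $q$, $p$ and
$s_a$ then gives
\begin{gather*}
(a+b)^2U=2a^2X_a+2b^2X_b,\qquad (a+b)^2V=2ab(aY_a+bY_b),\\
(a^2+2ab-b^2)\,U+(b^2+2ab-a^2)\,V/a=2a^2X_a+2abY_a .
\end{gather*}
Eliminating $U$ and $V$, we obtain $E(a,b)=0$, where
\[
E(a,b)=2a^2bX_a+2a^3Y_a-b(a^2+2ab-b^2)X_b-b(b^2+2ab-a^2)Y_b .
\]
The equation $(a+b)E(a,b)+2aE(b,a)=0$, divided by $a-b$, is
\begin{equation}\label{key}
(a^2+b^2)\,Z_b=2a^2(bY_a-aX_a),\qquad Z_b=b(Y_b-X_b).
\end{equation}
It also holds, trivially, for $b=a$.

Use (\ref{key}) with $a=\alpha_1$ and with $a=\alpha_2$, at the four points
$b=\alpha_1,\alpha_2,\pm\alpha_3$. The right side is affine in $b$, and
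$\alpha_1^2\ne\alpha_2^2$. So both $Z_b$ and $b^2Z_b$ are affine in $b$ on these
points. Write $Z_b=Z+bZ'$. The cubic $b^2Z+b^3Z'$ agrees with an affine function
at four distinct points, so $Z=Z'=0$. Permuting the axes, we get $Z_b=0$ for all
six values of $b$. Then (\ref{key}) gives $bY_a=aX_a$ for several values of $b$,
so $X_a=Y_a=0$.

Together with (\ref{r1}), this shows that every cubic monomial in $p,q,s_a$ that
contains $s_a$ is zero. So the cubic monomials of the edge reduce to $p^3$ and
$q^3$. Moreover $p_x^3=p^3$ and $q_x^3=-q^3$ at each neighbour $x$. The span of
$p_x^3$ and $q_x^3$ is thus the same at all vertices, and by Step~1 it is $R_3$.
\end{proof}

\section{Discussion}

The model is the static limit of the vertex form of the Zamolodchikov
model~\cite{mss}. The states (\ref{curve}), their dispersion law, and the states
(\ref{mu}) with $\mu$ an evaluation are due to Korepanov~\cite{k97,k00}. In
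part~II of~\cite{kser} he remarks that a superposition of two arbitrary
one-particle states cannot lie in the two-particle space. Parts~IV and~V get
round this difficulty by attaching strings to the particles.
Corollary~\ref{noprod} shows that no other choice of wave function can avoid it:
without production, there is no state with three or more particles.

The series (\ref{Omega}) are local expansions of Korepanov's two families of
vacuum product vectors, so the existence of the $\Omega_n^\pm$ follows readily
from his work. What we believe to be new is the state $G$ and the proof that
there are no further states.

The functions $\theta_x$ are the discrete exponentials of
Mercat~\cite{mercat} and Kenyon~\cite{kenyon}. Lemma~\ref{waves}(b) is an
algebraic form of their completeness~\cite{mercat,bms}. Formula~(\ref{G}) is
modelled on Kenyon's local formula for the Green function, and the construction
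of $F_\Phi$ imitates operator ordering in two-dimensional field theory.
Corollary~\ref{noprod} resembles Aks's theorem~\cite{aks} that scattering
implies production in more than one space dimension, though the hypotheses and
proofs are unrelated.

Other work on spectra in $2+1$ dimensions concerns finite lattices. It includes
Sergeev's integrals of motion for the kagome evolution~\cite{s98}, the Bethe
ansatz of Boos and Mangazeev for three layers~\cite{bm}, and Sergeev's recent
spectral equations for the $q$-oscillator lattice~\cite{s26}.

Our results have two limits. They concern the infinite lattice and a bounded
number of particles, so they say nothing about tori or string-like states. Also,
for $n\ge4$ the Theorem assumes the bound on all cuts. We have not proved that a
bound on slices alone implies it, except in the situation of
Corollary~\ref{noprod}.

\end{document}
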